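\documentclass[a4paper,11pt,leqno]{article}
\usepackage{amssymb, amsmath, amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{rem}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\e}{\varepsilon}
\newcommand{\de}{\delta}
\newcommand{\Si}{\Sigma}
\newcommand{\Ga}{\Gamma}
\newcommand{\La}{\Lambda}
\def\R{{\mathbb{R}}}
\def\N{{\mathbb{N}}}
\def\Z{{\mathbb{Z}}}

\title{Equivalence of ensembles under inhomogeneous conditioning
without a local limit theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Funaki's equivalence of ensembles for Bernoulli
measures conditioned on the number of particles and on the sum of their
positions.  The local limit theorem is replaced by a three-site
switching, which changes the two conserved quantities exactly as the
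creation of one particle does.  The only probabilistic result quoted is
Hoeffding's inequality.  The proof gives the uniformity in the conserved
quantities, a rate of convergence, and the limit shape of the associated
Young diagrams.
\end{abstract}

\section{Introduction}

A product measure conditioned on its conserved quantities is expected to
look locally like a product measure again.  This principle, the
equivalence of ensembles, is usually derived from a local limit theorem,
see \cite{DF}, \cite{KL}.  Funaki \cite{F} established it for
configurations $\eta\in\{0,1\}^{\{-\ell,\ldots,\ell\}}$ with prescribed
values of $\sum_k\eta_k$ and $\sum_k k\eta_k$.  If the occupied sites,
shifted by $\ell+1$, are read as the distinct parts of a partition, the
two constraints fix the height and the area of its Young diagram.  The
second constraint makes the limiting density depend on the macroscopic
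position, and this density is the negative slope of a Vershik curve
\cite{V}.

Most of the work in \cite{F} goes into a two-dimensional local limit
theorem with unbounded weights.  It requires an expansion of the
characteristic function near the origin and a count of resonances in
three further regions of frequencies.  The later enumeration of
partitions in a rectangle by Melczer, Panova and Pemantle \cite{MPP}
rests on a similar local limit theorem for geometric variables.  There
are elementary approaches to the macroscopic limit shape \cite{P}, and a
monotonicity approach to the local law under one constraint \cite{CF}.
We know of no earlier proof of Funaki's theorem which avoids the local
limit theorem.

The theorem depends only on ratios of neighboring point probabilities,
and we estimate these ratios directly.  If $i+j-h=k$, then replacing a
particle at $h$ by two particles at $i$ and $j$ adds $(1,k)$ to the pair
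of conserved quantities.  There are of order $\ell$ disjoint triples of
this kind, and the number of places where the replacement can be made, or
undone, is concentrated.  Hence neighboring point probabilities are
almost equal, up to a very small additive error.  The same estimate,
iterated from a point found by the pigeonhole principle, shows that the
point probabilities are much larger than this error.  No characteristic
function or Gaussian approximation is needed.

The ingredients have predecessors.  Playing a very small exceptional
probability against a crude lower bound goes back to the ratio limit
theorem of Chung and Erd\H{o}s \cite{CE}, see also \cite{N}.  Our identity
\eqref{eq:switch} is of the same type as the exchangeable pair identity
with which R\"ollin and Ross \cite[Section 3]{RR} bound the smoothness of a
distribution in total variation.  Barbour and Nietlispach \cite{BN} group
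the terms of a weighted sum in pairs for a similar purpose.  The
reference product measure is the one used in \cite{F}, and its parameters
are found by the standard convexity argument for exponential families
\cite{B}.  What we add is the three-site switching and its double use,
for the ratios and for the lower bound.

Section 2 states the results.  Section 3 proves the ratio estimate, and
Section 4 deduces the main theorem from it.  Section 5, which is not
needed for the main theorem, treats the limit shape.  No result of
\cite{F} is assumed.

\section{Main results}

Let $\Si=\{0,1\}^{\Z}$ and $\La_\ell=\{-\ell,\ldots,\ell\}$.  For a finite
set $\La\subset\Z$, write $\eta_\La$ for the restriction of a
configuration $\eta$ to $\La$, and put
$$
K_\La(\eta)=\sum_{k\in\La}\eta_k,\qquad
M_\La(\eta)=\sum_{k\in\La}k\eta_k.
$$
For integers $K$ and $M$, the canonical ensemble $\nu_{\La_\ell,K,M}$ is
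the uniform probability measure on
$$
\Si_{\La_\ell,K,M}=\{\eta\in\{0,1\}^{\La_\ell};\,
K_{\La_\ell}(\eta)=K,\ M_{\La_\ell}(\eta)=M\}.
$$
The Bernoulli measure on $\Si$ with mean $\alpha$ is denoted by
$\nu_\alpha$.  A function on $\Si$ is local if it depends on finitely many
coordinates, and $\tau_kf(\eta)=f(\eta_{\cdot+k})$.

With $v=\rho(1-\rho)$ and $\e>0$, define
\begin{align*}
D&=\{(\rho,m);\,0<\rho<1,\ |m|<v/2\},\\
D_\e&=\{(\rho,m);\,\e\le\rho\le1-\e,\ |m|\le v/2-\e\}.
\end{align*}
To $(\rho,m)\in D$ we attach the profile
\begin{equation}\label{eq:beta}
\beta(x)=\frac{ae^{bx}}{ae^{bx}+1-a},\qquad x\in[-1,1],
\end{equation}
whose parameters $a\in(0,1)$ and $b\in\R$ solve
\begin{equation}\label{eq:moments}
\int_{-1}^1\beta(x)\,dx=2\rho,\qquad \int_{-1}^1x\beta(x)\,dx=4m.
\end{equation}
Lemma \ref{lem:param} shows that the solution exists and is unique.
Given $\ell$, $K$ and $M$, we set
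$$
\rho_\ell=\frac{K}{2\ell+1},\qquad m_\ell=\frac{M}{(2\ell+1)^2},
$$
and denote by $\beta_\ell$ the profile attached to $(\rho_\ell,m_\ell)$.
The following is Theorem 2.1 of \cite{F}.

\begin{thm}\label{thm:main}
Let $f_1,\ldots,f_p$ be local functions, and let $k_j=k_{j,\ell}$ be
integers such that $k_j/\ell\to x_j$, where $x_1,\ldots,x_p\in(-1,1)$ are
distinct.  If $K=K_\ell$ and $M=M_\ell$ satisfy
$(\rho_\ell,m_\ell)\to(\rho,m)\in D$, then
\begin{equation}\label{eq:limit}
\lim_{\ell\to\infty}E_{\nu_{\La_\ell,K,M}}
\Big[\prod_{j=1}^p\tau_{k_j}f_j\Big]
=\prod_{j=1}^pE_{\nu_{\beta(x_j)}}[f_j].
\end{equation}
The convergence is uniform in $(K,M)$, that is, for every $\e>0$,
\begin{equation}\label{eq:uniform}
\lim_{\ell\to\infty}\ \sup_{K,M:\,(\rho_\ell,m_\ell)\in D_\e}
\left|E_{\nu_{\La_\ell,K,M}}\Big[\prod_{j=1}^p\tau_{k_j}f_j\Big]
-\prod_{j=1}^pE_{\nu_{\beta_\ell(x_j)}}[f_j]\right|=0.
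\end{equation}
\end{thm}

Our argument proves a little more.  Let $P_\ell$ be the product measure on
$\{0,1\}^{\La_\ell}$ under which $\eta_k$ has mean $\beta_\ell(k/\ell)$.

\begin{thm}\label{thm:rate}
For every $\e>0$ and $r\in\N$ there exist $C$ and $\ell_0$ with the
following property.  If $\ell\ge\ell_0$ and
$(\rho_\ell,m_\ell)\in D_\e$, then $\Si_{\La_\ell,K,M}$ is not empty, and
$$
\left|\frac{\nu_{\La_\ell,K,M}(\eta_\Ga=\xi)}{P_\ell(\eta_\Ga=\xi)}-1\right|
\le C\,\frac{\log\ell}{\sqrt\ell}
$$
for all $\Ga\subset\La_\ell$ with $|\Ga|\le r$ and all
$\xi\in\{0,1\}^\Ga$.
\end{thm}

The sites in $\Ga$ are arbitrary here.  In particular, they may lie at
the ends of $\La_\ell$ or at mesoscopic distances from each other.

We also recover Corollary 2.2 of \cite{F}, which concerns the scaled
height function of the Young diagram,
$$
\tilde\psi^\ell(x)=\frac1\ell\sum_{k\in\La_\ell:\,k>\ell x}\eta_k,
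\qquad x\in[-1,1].
$$

\begin{cor}\label{cor:shape}
Suppose that $(\rho_\ell,m_\ell)\to(\rho,m)\in D$, and put
$\psi(x)=\int_x^1\beta(y)\,dy$.  Then, for every $\gamma>0$,
$$
\lim_{\ell\to\infty}\nu_{\La_\ell,K,M}
\Big(\sup_{x\in[-1,1]}|\tilde\psi^\ell(x)-\psi(x)|>\gamma\Big)=0.
$$
\end{cor}

\section{Ratio limit theorem for weighted Bernoulli sums}

We use Hoeffding's inequality \cite{H} in the following form.  If $W$ is
the average of $N$ independent random variables with values in $[0,H]$,
then
\begin{equation}\label{eq:hoeffding}
P(|W-E[W]|\ge t)\le2e^{-2Nt^2/H^2},\qquad t>0.
\end{equation}

Fix $\kappa\in(0,1/2)$ and $R\ge1$.  In this section,
$\{\eta_k\}_{k\in\La_\ell}$ are independent $\{0,1\}$-valued random
variables with arbitrary means in $[\kappa,1-\kappa]$, and
$\Ga\subset\La_\ell$ satisfies $|\Ga|\le R$.  The constants, and the
meaning of ``$\ell$ large'', depend only on $\kappa$ and $R$.  Set
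$$
e_k=(1,k),\qquad Z=\sum_{k\in\La_\ell\setminus\Ga}\eta_ke_k,\qquad
q(z)=P(Z=z)\quad(z\in\Z^2),
$$
and
$$
\|(u,w)\|=|u|+\frac{|w|}\ell,\qquad \de=\frac{\log\ell}{\sqrt\ell}.
$$

\begin{prop}\label{prop:ratio}
For $\ell$ large and all $z,z'\in\Z^2$ with $\|z-E[Z]\|\le R$ and
$\|z'-E[Z]\|\le R$,
$$
q(z)\ge\ell^{-29}\quad\text{and}\quad
\left|\frac{q(z')}{q(z)}-1\right|\le C\de.
$$
\end{prop}

To absorb additive errors, we work with
$$
Q(z)=q(z)+\ell^{-30}.
$$
Any larger exponent would serve as well.  Both assertions of the
proposition come from the next lemma.

\begin{lem}\label{lem:switch}
For $\ell$ large, all $k\in\La_\ell$ and all $z\in\Z^2$,
$$
|\log Q(z+e_k)-\log Q(z)|\le3\de.
$$
\end{lem}

\begin{proof}
Let $L=\lfloor\ell/5\rfloor$.  For $k\ge0$, consider the triples of sites
$$
(i_t,j_t,h_t)=(k-L-t,\ -2L-t,\ -3L-2t),\qquad 1\le t\le L.
$$
Their entries lie in $[-2L,\ell]$, $[-3L,-2L)$ and $[-5L,-3L)$,
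respectively, so these are $3L$ distinct sites of $\La_\ell$.  For $k<0$,
take the negatives of the triples for $-k$.  In both cases
\begin{equation}\label{eq:triple}
e_{i_t}+e_{j_t}=e_{h_t}+e_k.
\end{equation}
Discard the triples which meet $\Ga$.  There remain $N\ge L-R\ge\ell/6$
triples, which we relabel by $t=1,\ldots,N$.

Let $A_t$ and $B_t$ be the events that $(\eta_{i_t},\eta_{j_t},\eta_{h_t})$
equals $(0,0,1)$ and $(1,1,0)$, respectively.  By \eqref{eq:triple}, the
triple contributes $e_k$ more to $Z$ on $B_t$ than on $A_t$.  The rest of
the sum is independent of the triple, and therefore
$$
P(Z=z\,|\,A_t)=P(Z=z+e_k\,|\,B_t).
$$
Averaging over $t$ gives
\begin{equation}\label{eq:switch}
E[X1_{\{Z=z\}}]=E[Y1_{\{Z=z+e_k\}}],
\end{equation}
where
$$
X=\frac1N\sum_{t=1}^N\frac{1_{A_t}}{P(A_t)},\qquad
Y=\frac1N\sum_{t=1}^N\frac{1_{B_t}}{P(B_t)}.
$$
Since the triples are disjoint, $X$ is an average of $N$ independent
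variables with mean $1$ and values in $[0,\kappa^{-3}]$.  Splitting
according to whether $|X-1|<\de$ and using \eqref{eq:hoeffding}, we get
$$
\big|E[X1_{\{Z=z\}}]-q(z)\big|
\le\de q(z)+2\kappa^{-3}e^{-\kappa^6(\log\ell)^2/3}\le\de Q(z)
$$
for $\ell$ large.  The same bound holds for $Y$ and $z+e_k$.  Thus
\eqref{eq:switch} yields
$$
|Q(z+e_k)-Q(z)|=|q(z+e_k)-q(z)|\le\de\big(Q(z)+Q(z+e_k)\big).
$$
The lemma follows, because $\log\frac{1+\de}{1-\de}\le3\de$ for
$\de\le1/2$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:ratio}]
We have $(1,0)=e_0$ and $(0,k)=e_k-e_0$.  Hence every $(u,w)\in\Z^2$ is a
sum of at most $|u|+2\lceil|w|/\ell\rceil\le2\|(u,w)\|+2$ vectors
$\pm e_k$ with $k\in\La_\ell$.  By Lemma \ref{lem:switch},
\begin{equation}\label{eq:lip}
|\log Q(y)-\log Q(z)|\le6\de(\|y-z\|+1)\quad\text{for all }y,z\in\Z^2.
\end{equation}

The two coordinates of $Z$ have variances at most $\ell$ and $\ell^3$.
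So $E\|Z-E[Z]\|\le2\sqrt\ell$, and $\|Z-E[Z]\|\le4\sqrt\ell$ with
probability at least $1/2$.  Since $Z$ takes at most
$(2\ell+2)(\ell^2+\ell+1)\le12\ell^3$ values, some $y\in\Z^2$ satisfies
$$
\|y-E[Z]\|\le4\sqrt\ell,\qquad q(y)\ge\frac1{24\ell^3}.
$$
If $\|z-E[Z]\|\le R$, then \eqref{eq:lip} and $\de\sqrt\ell=\log\ell$ give
$$
Q(z)\ge\frac{e^{-6\de(4\sqrt\ell+R+1)}}{24\ell^3}
=\frac{e^{-6\de(R+1)}}{24\ell^{27}}\ge\ell^{-28}
$$
for $\ell$ large.  Consequently $1-\ell^{-2}\le q(z)/Q(z)\le1$, and in
particular $q(z)\ge\ell^{-29}$.  The same holds for $z'$.  Finally,
\eqref{eq:lip} shows that $Q(z')/Q(z)=1+O(\de)$, and hence
$q(z')/q(z)=1+O(\de)$.
\end{proof}

\section{Proofs of Theorems \ref{thm:main} and \ref{thm:rate}}

We first check that the profile is well defined.  With
$s=\log\frac a{1-a}$, formula \eqref{eq:beta} reads
$\beta(x)/(1-\beta(x))=e^{s+bx}$.

\begin{lem}\label{lem:param}
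For each $(\rho,m)\in D$, the equations \eqref{eq:moments} have exactly one
solution $(s,b)\in\R^2$, and it depends continuously on $(\rho,m)$.
\end{lem}

\begin{proof}
The equations say that $\nabla\Psi(s,b)=(2\rho,4m)$, where
$$
\Psi(s,b)=\int_{-1}^1\log(1+e^{s+bx})\,dx.
$$
The Hessian of $\Psi$ is the Gram matrix of the functions $1$ and $x$ for
the weight $\beta(1-\beta)$, so it is positive definite.  This gives
uniqueness and, by the inverse function theorem, continuity.

For existence, let $I=[1-2\rho,1]$ if $m\ge0$ and $I=[-1,2\rho-1]$ if
$m<0$.  Put $\theta=2|m|/v\in[0,1)$ and $\phi=(1-\theta)\rho+\theta1_I$.
Since $|I|=2\rho$ and $|\int_Ix\,dx|=2v$, the function $\phi$ satisfies
\eqref{eq:moments} in place of $\beta$.  Moreover, $c\le\phi\le1-c$ for
some $c>0$.  Using $\log(1+e^u)\ge\max\{u,0\}$, we obtain
\begin{align*}
\Psi(s,b)-2\rho s-4mb
&=\int_{-1}^1\big\{\log(1+e^{s+bx})-(s+bx)\phi(x)\big\}\,dx\\
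&\ge c\int_{-1}^1|s+bx|\,dx.
\end{align*}
The last integral is a norm of $(s,b)$.  The left hand side therefore
attains its minimum, and the minimizer solves \eqref{eq:moments}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:rate}]
The set $D_\e$ is compact, so by Lemma \ref{lem:param} the parameters
$(s_\ell,b_\ell)$ of $\beta_\ell$ are bounded in terms of $\e$.  Thus
\begin{equation}\label{eq:bounds}
\kappa\le\beta_\ell\le1-\kappa,\qquad|\beta_\ell'|\le C_1,
\end{equation}
with positive constants depending only on $\e$.  Comparing Riemann sums
with the integrals in \eqref{eq:moments}, we find
\begin{align*}
E_{P_\ell}[K_{\La_\ell}]&=2\ell\rho_\ell+O(1)=K+O(1),\\
E_{P_\ell}[M_{\La_\ell}]&=4\ell^2m_\ell+O(\ell)=M+O(\ell),
\end{align*}
uniformly on $D_\e$.  Define $Z$ and $q$ as in Section 3 with $P=P_\ell$,
and let
$$
z_\xi=(K,M)-\sum_{k\in\Ga}\xi_ke_k,\qquad\xi\in\{0,1\}^\Ga.
$$
Since $\|e_k\|\le2$, we have $\|z_\xi-E[Z]\|\le R$ for all $\xi$, with some
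$R\ge r$ depending only on $\e$ and $r$.  Proposition \ref{prop:ratio}
therefore applies to all the points $z_\xi$.  The case $\Ga=\emptyset$
gives
\begin{equation}\label{eq:lower}
P_\ell(\Si_{\La_\ell,K,M})\ge\ell^{-29},
\end{equation}
so this set is not empty.

The weight $P_\ell(\eta)$ is proportional to
$\exp\{s_\ell K_{\La_\ell}(\eta)+b_\ell M_{\La_\ell}(\eta)/\ell\}$, which
is constant on $\Si_{\La_\ell,K,M}$.  Hence
$\nu_{\La_\ell,K,M}=P_\ell(\,\cdot\,|\,\Si_{\La_\ell,K,M})$.  As $\eta_\Ga$
and $Z$ are independent under $P_\ell$,
$$
\frac{\nu_{\La_\ell,K,M}(\eta_\Ga=\xi)}{P_\ell(\eta_\Ga=\xi)}
=\frac{q(z_\xi)}
{\sum_{\zeta\in\{0,1\}^\Ga}P_\ell(\eta_\Ga=\zeta)\,q(z_\zeta)}
=1+O(\de),
$$
because $q(z_\zeta)/q(z_\xi)=1+O(\de)$ for every $\zeta$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $f_j$ depend only on the coordinates in the finite set $\Ga_j$.  For
large $\ell$, the sets $\Ga_j+k_j$ are disjoint and contained in
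$\La_\ell$.  Theorem \ref{thm:rate}, applied to their union, gives
$$
E_{\nu_{\La_\ell,K,M}}\Big[\prod_{j=1}^p\tau_{k_j}f_j\Big]
=\prod_{j=1}^pE_{P_\ell}[\tau_{k_j}f_j]+O(\de)
$$
uniformly on $D_\e$.  The $j$th factor is a fixed polynomial in the
numbers $\beta_\ell((k_j+i)/\ell)$, $i\in\Ga_j$.  By \eqref{eq:bounds},
these numbers equal $\beta_\ell(x_j)+o(1)$ uniformly on $D_\e$, which
proves \eqref{eq:uniform}.  If $(\rho_\ell,m_\ell)\to(\rho,m)\in D$, then
the sequence eventually lies in some $D_\e$, and $\beta_\ell\to\beta$
uniformly by Lemma \ref{lem:param}.  Thus \eqref{eq:limit} follows from
\eqref{eq:uniform}.
\end{proof}

\section{Proof of Corollary \ref{cor:shape} and the Vershik curve}

Given \eqref{eq:lower}, the usual transfer from the product measure
applies, compare \cite{MPP}.  Since $\beta_\ell\to\beta$ uniformly,
$E_{P_\ell}[\tilde\psi^\ell(x)]\to\psi(x)$ uniformly in $x$.  As $x$ ranges
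over $[-1,1]$, the quantity $\ell\tilde\psi^\ell(x)$ runs through
$2\ell+1$ sums, each with at most $2\ell$ terms.  By \eqref{eq:hoeffding},
each sum deviates from its mean by $\gamma\ell/2$ or more with
$P_\ell$-probability at most $2e^{-\gamma^2\ell/4}$.  Hence, for large
$\ell$,
$$
\nu_{\La_\ell,K,M}\Big(\sup_{x\in[-1,1]}
|\tilde\psi^\ell(x)-\psi(x)|>\gamma\Big)
\le2(2\ell+1)\,\ell^{29}e^{-\gamma^2\ell/4},
$$
and the corollary follows.

Since $\psi'=-\beta$ and $\beta'=b\beta(1-\beta)$, the limit satisfies
$\psi''-b\psi'(1+\psi')=0$.  This is the equation through which $\psi$ is
related to the Vershik curve in \cite{F}.

\end{document}
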